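\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\epsilon_0}
\newcommand{\les}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The inviscid limit for data analytic near the boundary]{A short proof of the inviscid limit for data\\ analytic only near the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
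We give a short proof of the theorem of Kukavica, Vicol, and Wang on the vanishing viscosity limit in a half space, for data that are analytic near the wall and of Sobolev class elsewhere. The linear part of the argument reduces to one pointwise Gaussian inequality for a maximal function. We also recover their uniform vorticity bounds, after a small reduction of the analyticity parameter, and we show by an example that such a reduction is necessary.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ solve the two-dimensional Navier-Stokes system
\begin{equation}\label{NS}
\p_t u+u\cdot\nabla u+\nabla p=\nu\Delta u,\qquad \operatorname{div}u=0,\qquad u|_{y=0}=0,\qquad u|_{t=0}=u_0
\end{equation}
in $\HH=\TT\times(0,\infty)$, with viscosity $0<\nu\le1$. The Euler equations, which correspond to $\nu=0$, keep only the condition $u_2=0$ at the wall. The inviscid limit problem asks whether $u$ approaches the Euler solution in $L^\infty(0,T;L^2(\HH))$ for some $T$ independent of $\nu$. The obstacle is the vorticity generated at the wall, which does not stay bounded as $\nu\to0$.

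One line of work gives criteria for convergence in terms of the solution. Kato's criterion~\cite{Ka} concerns the dissipation in a layer of width $\nu$, and a variant in~\cite{BT,BNNT} concerns the vorticity on the wall.

A second line of work proves convergence from assumptions on the datum. Sammartino and Caflisch~\cite{SC} treated analytic data, and Maekawa~\cite{M2} treated vorticities that vanish near the wall. Both constructed the Prandtl expansion. Nguyen and Nguyen~\cite{NN} dispensed with the expansion by estimating the Green's function of the Stokes problem in vorticity form. Using these estimates, Kukavica, Vicol, and Wang~\cite{KVW} showed that analyticity is needed only near the wall. Their proof couples two analytic norms, based on $L^\infty$ and on $L^1$, with a Sobolev norm. The later papers~\cite{KVW2,BNNT,NN2} work with the $L^1$ based norm, and the last two reach curved domains, again through the Green's function of~\cite{NN}. Rough vortex patches are treated in~\cite{HWYZ}.

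Our goal is a short proof of the results of~\cite{KVW} that uses no estimate from these papers. It rests on two devices.

First, in each Fourier mode the combination $u_1+\ii\operatorname{sgn}(\xi)u_2$ solves a heat equation with the \emph{Dirichlet} condition. Hence the vorticity is given by the method of images, in terms of Gaussians only. No boundary condition for the vorticity, residual kernel, or trace operator has to be estimated. This unknown goes back to Ukai~\cite{U}, whose formula is also used in~\cite{SC}. The resulting representation is a rearrangement of Maekawa's~\cite{M1}; see also~\cite{Ab,DG}.

Second, we take the supremum over the imaginary direction \emph{before} integrating in $y$, and we integrate over the whole half-line. Every linear estimate then follows from a pointwise comparison with a real Gaussian convolution. This comparison covers the $L^1$ and $L^\infty$ bounds at once, and it does not distinguish the analytic region from the Sobolev region.

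The outline of the nonlinear argument is inherited. Closing the estimates in $L^1$ and deducing $L^\infty$ bounds afterwards comes from~\cite{NN}, as does the form of the bilinear estimate. The overlap of a shrinking analytic region with a Sobolev region comes from~\cite{KVW}. The weighted Cauchy-Kowalevski argument is that of~\cite{As,Ca}, and the final energy estimate combines~\cite{BT,BNNT} with Yudovich's argument~\cite{Y}.

We obtain the inviscid limit, \cite[Theorem~3.2]{KVW}, in full. We obtain the uniform bound, \cite[Theorem~3.1]{KVW}, under the same hypothesis and in the same norms, with one change. That theorem lets the analyticity parameter range over $\mu<\mu_0-\gamma t$, while we prove the bound for each fixed $\mu<\mu_0\sqrt{1-\ee^2}$, where $\ee$ is the small constant in the norms. A change of this kind is forced: Proposition~\ref{P} shows that the bound is false for $\mu$ near $\mu_0$. All references to~\cite{KVW} are to the arXiv version of April 2019.

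Section~\ref{s2} defines the norms. Section~\ref{s3} states the theorems and derives them from five lemmas, which are proved in Sections~\ref{s4}--\ref{s6} and Appendix~\ref{sA}. Appendix~\ref{sB} contains the example, and is not used in the proofs of the theorems.

\section{Functional setting}\label{s2}

\subsection{Notation}
\begin{itemize}
\item We write $f=\sum_{\xi\in\mathbb Z}f_\xi(y)e^{\ii\xi x}$ and $k=|\xi|$. The vorticity is $\omega=\p_xu_2-\p_yu_1$.
\item We fix $\mu_0\in(0,1/10]$, $\ee\in(0,1)$, and $0<\mu_*<\mu_0\sqrt{1-\ee^2}$. We then choose $\kappa>\mu_*/\mu_0$ with
\begin{equation}\label{kappa}
\kappa^2+\ee^2<1,
\end{equation}
and set $\ell=(\mu_0-\mu_*/\kappa)/4$ and $\mu_1=\mu_0-3\ell$. The constants $c$, $C$, and those in $\les$ depend only on these parameters, unless stated otherwise. We always take $0<\mu\le\mu_0$.
\item The weights are $w(y)=\max\{\sqrt\nu,\min\{y,1\}\}$ and $\rho_\mu(y)=\ee(1+\mu-y)_+$.
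\item The conormal derivatives are $D=(D_1,D_2)=(\p_x,\phi\,\p_y)$, where $\phi(y)=y/(1+y)$. Note that $|\phi|\le\min\{|y|,1\}$ and $|\phi'|\le1$ for $\Re y\ge0$.
\end{itemize}

\subsection{Norms}
The results are stated in the norms of~\cite{KVW}. Let
\[
\Omega_\mu=\{y+\ii\sigma:\ 0<y\le1+\mu,\ |\sigma|\le\min\{\mu y,1+\mu-y\}\}.
\]
For $f$ with holomorphic Fourier coefficients, set
\[
\norm f_{X_\mu}=\sum_\xi\sup_{y\in\Omega_\mu}w(\Re y)e^{\rho_\mu(\Re y)k}|f_\xi(y)|,\qquad
\norm f_{Y_\mu}=\sum_\xi\sup_{0\le\theta<\mu}\norm{e^{\rho_\mu(\Re y)k}f_\xi}_{L^1(\p\Omega_\theta)}.
\]
The Sobolev norms are $\norm f_S=\norm{yf}_{L^2(y\ge1/2)}$ and $\norm f_Z=\sum_{i+j\le3}\norm{\p_x^i\p_y^jf}_S$.

The proofs use a slightly flatter domain,
\[
U_\mu=\{y+\ii\sigma:\ y>0,\ |\sigma|<h_\mu(y)\},\qquad h_\mu(y)=\kappa\min\{\mu y,(1+\mu-y)_+\}.
\]
For $|\theta|<1$ and $y>0$ we write $\hat y=y+\ii\theta h_\mu(y)$. These points form a contour $\Gamma_\theta$ of slope at most $\kappa$, which is real for $y\ge1+\mu$. If a Fourier coefficient $f$, defined on $(0,\infty)$, extends holomorphically to $U_\mu$, we define its maximal function by
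\[
f^\sharp(y)=f^{\sharp,\mu}(y)=e^{\rho_\mu(y)k}\sup_{|\theta|<1}|f(\hat y)|,\qquad y>0.
\]
Thus $f^\sharp=|f|$ for $y\ge1+\mu$. Our working norms are
\[
\norm f_\mu=\sum_\xi\norm{f_\xi^\sharp}_{L^1(0,\infty)},\qquad
\norm f_{\mu,n}=\sum_{|\alpha|\le n}\norm{D^\alpha f}_\mu,\qquad
[f]_\mu=\sum_\xi\norm{f_\xi^\sharp}_{L^\infty(0,\infty)}.
\]
For Cauchy estimates we also need the local versions
\[
\norm f_{\cY_\mu}=\sum_\xi\norm{f_\xi^\sharp}_{L^1(0,1+\mu)},\qquad
\norm f_{\cX_\mu}=\sum_\xi\norm{wf_\xi^\sharp}_{L^\infty(0,1+\mu)}.
\]
All of these increase with $\mu$. The triangle inequality for frequencies gives
\begin{equation}\label{prod}
\norm{fg}_\mu\le[f]_\mu\norm g_\mu .
\end{equation}
If $\kappa\mu>\mu_*$, then $\Omega_{\mu_*}\subset U_\mu$, and so
\begin{equation}\label{dom}
\norm f_{X_{\mu_*}}\le\norm f_{\cX_\mu},\qquad \norm f_{Y_{\mu_*}}\les\norm f_{\cY_\mu}.
\end{equation}

Two elementary facts are used freely. By the mean value property, $\norm{f^\sharp}_{L^1}$ controls $f$ on compact subsets of $U_\mu$. Hence the spaces with norms $\norm\cdot_{\mu,n}$ are complete, and time integrals that converge in these norms are holomorphic. Also, if $f^\sharp\in L^1$, the integral of $f$ against a bounded holomorphic kernel may be moved from $(0,\infty)$ to $\Gamma_\theta$. Indeed, a vertical segment at $y$ contributes $O(h_\mu(y)f^\sharp(y))$. This tends to zero along suitable sequences $y\to0$ and $y\to1+\mu$, because $1/h_\mu$ is not integrable at either end.

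\section{Main results}\label{s3}

\begin{theorem}\label{T1}
Let $u_0\in H^1_0(\HH)$ be divergence free, and assume that
\begin{equation}\label{hyp}
\sum_{i+j\le2}\Big(\norm{\p_x^i(y\p_y)^j\omega_0}_{X_{\mu_0}}+\norm{\p_x^i(y\p_y)^j\omega_0}_{Y_{\mu_0}}\Big)+\sum_{i+j\le4}\norm{\p_x^i(y\p_y)^j\omega_0}_S\le M.
\end{equation}
Let $\mu_*<\mu_0\sqrt{1-\ee^2}$. Then, for $0\le t\le T=c(1+M)^{-2}$ and all $i,j\ge0$, the solution of~\eqref{NS} satisfies
\begin{equation}\label{concl}
\norm{\p_x^i(y\p_y)^j\omega(t)}_{X_{\mu_*}}+\norm{\p_x^i(y\p_y)^j\omega(t)}_{Y_{\mu_*}}+\norm{\omega(t)}_Z\le C_{ij}M.
\end{equation}
The constants $c$ and $C_{ij}$ depend on $\mu_0,\mu_*,\ee$, but not on $\nu$ or $M$.
\end{theorem}

\begin{theorem}\label{T2}
Let $u_0^\nu$ be data as in Theorem~\ref{T1}, with $M$ independent of $\nu$. Suppose that $u_0^\nu\to\bar u_0$ in $L^2(\HH)$, where $\bar u_0$ has vorticity in $L^1\cap L^\infty$. Then the solutions $u^\nu$ of~\eqref{NS} and the Euler solution $\bar u$ with datum $\bar u_0$ satisfy
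\[
\lim_{\nu\to0}\ \sup_{0\le t\le T}\norm{u^\nu(t)-\bar u(t)}_{L^2(\HH)}=0.
\]
In particular, this holds for any fixed datum $u_0^\nu=u_0$ that satisfies~\eqref{hyp}.
\end{theorem}

\begin{proposition}\label{P}
Fix $\nu$, and let $\mu_0(1+\ee^2/4)^{-1/2}<\mu<\mu_0$. There are data satisfying~\eqref{hyp} with $M=1$, and times $t_n\to0$, such that the corresponding solutions obey $\norm{\omega^{(n)}(t_n)}_{X_\mu}\to\infty$.
\end{proposition}

\begin{remark}
Condition~\eqref{hyp} is the hypothesis of~\cite{KVW}, where the datum is also taken to vanish at the wall (see Section~6 there). The conclusion of \cite[Theorem~3.1]{KVW} is~\eqref{concl} for $i+j\le2$ and all $\mu_*<\mu_0-\gamma t$, with singular weights allowed when $i+j=2$. Here $\gamma$ depends only on $M$ and $\mu_0$, so Proposition~\ref{P} rules out that range. The reason is that $\p\Omega_\mu$ has sides of slope one, along which the heat kernel has no decay left to absorb the weight $e^{\rho_\mu k}$. Condition~\eqref{kappa} restores the decay. The same threshold governs the holomorphic extension of solutions of the heat equation; see~\cite{SW,ET}.
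\end{remark}

\subsection{Vorticity formulation}\label{ss:vort}
We use the classical theory of~\eqref{NS} at \emph{fixed} viscosity, in the following form (see, e.g., \cite{So}). There is a unique global solution $u\in C_tH_0^1\cap L^2_{t,\rm loc}H^2$ with $\p_tu\in L^2_{t,\rm loc}L^2$. It is smooth for $t>0$, and $\norm{u(t)}_{L^2}\le\norm{u_0}_{L^2}$. On an interval $[t_1,t_1+\sigma]$, with $\sigma$ depending on $\nu$ and a bound for $\norm{u(t_1)}_{H^1}$, it is the limit in $C_tH^1$ of the Picard iterates. These are defined by $u^0=0$, with $u^{n+1}$ the Stokes flow with datum $u(t_1)$ and force $-u^n\cdot\nabla u^n$. The vorticity solves
\begin{equation}\label{vort}
\p_t\omega-\nu\Delta\omega=N,\qquad N=-u\cdot\nabla\omega\in L^1_{t,\rm loc}L^1(\HH).
\end{equation}

For a fixed frequency, define
\[
Kf(y)=\int_y^\infty e^{-k(z-y)}f(z)\,dz,\qquad Jf(y)=\int_0^ye^{-k(y-z)}f(z)\,dz .
\]
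If $g\in L^2(0,\infty)$ and $(k-\p_y)g=f\in L^1$, then $g=Kf$. Indeed, the difference is a multiple of $e^{ky}$, and $Kf$ vanishes at infinity.

Let $v=u_{1,\xi}+\ii\operatorname{sgn}(\xi)u_{2,\xi}$. Incompressibility gives $(k-\p_y)v=\omega_\xi$ and $(k+\p_y)u_{2,\xi}=-\ii\xi v$. When $\omega_\xi\in L^1$, we obtain the Biot-Savart law
\begin{equation}\label{BS}
v=K\omega_\xi,\qquad u_{1,\xi}=v-kJv,\qquad u_{2,\xi}=-\ii\xi Jv .
\end{equation}

\subsection{Integral representation of the solution}
The function $(\p_t-\nu\p_y^2+\nu k^2)v$ is in $L^2$ for almost every $t$. By~\eqref{vort}, the operator $k-\p_y$ maps it to $N_\xi$. Therefore
\[
(\p_t-\nu\p_y^2+\nu k^2)v=KN_\xi,\qquad v|_{y=0}=0 .
\]
We solve this equation by odd reflection and apply $k-\p_y$, which gives
\begin{equation}\label{Duh}
\omega(t)=G_{\nu t}\,\omega_0+\int_0^tG_{\nu(t-s)}N(s)\,ds .
\end{equation}
Here, with $E(y)=(4\pi\tau)^{-1/2}e^{-y^2/4\tau-\tau k^2}$, the operator $G_\tau$ acts on each mode by
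\begin{align}
G_\tau f(y)&=(k-\p_y)\int_0^\infty\big(E(y-z)-E(y+z)\big)Kf(z)\,dz\label{G1}\\
&=\int_0^\infty E(y-z)f(z)\,dz+\int_0^\infty E(y+z)(f-2kKf)(z)\,dz-2E(y)Kf(0).\label{G2}
\end{align}
The second line follows by an integration by parts, since $\p_yKf=kKf-f$. The same derivation applies from any initial time, and to the Picard iterates.

\subsection{Main estimates}

\begin{lemma}[Stokes flow]\label{LS}
For $0<\tau\le1$,
\begin{align}
\norm{G_\tau f}_{\mu,1}&\les\norm f_{\mu,1},\label{S1}\\
\norm{G_\tau f}_{\mu,1}+[G_\tau f]_\mu&\les\tau^{-1/2}\norm f_\mu .\label{S2}
\end{align}
If $\norm f_\mu<\infty$ and $Kf_\xi(0)=0$ for every $\xi$, then also $[G_\tau f]_\mu\les[f]_\mu$.
\end{lemma}

\begin{lemma}[Nonlinearity]\label{LN}
If $u\in H^1_0(\HH)$ is divergence free and has vorticity $\omega$, then
\begin{align}
[u]_\mu+[\phi\omega]_\mu&\les\norm\omega_{\mu,1},\label{N0}\\
\norm{u\cdot\nabla f}_\mu&\les\norm\omega_{\mu,1}\norm f_{\mu,1},\label{N1}\\
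\norm{u\cdot\nabla\omega}_{\mu,1}&\les\norm\omega_{\mu,1}\norm\omega_{\mu,2}.\label{N2}
\end{align}
\end{lemma}

\begin{lemma}[Continuation at fixed viscosity]\label{LC}
There is a constant $C_1\ge1$ such that the solution of~\eqref{NS} satisfies $\norm{\omega(t)}_{\mu,1}\le C_1\norm{\omega(t_1)}_{\mu,1}$ for $t_1\le t\le t_1+\sigma$. The step $\sigma>0$ depends only on $\nu$ and on upper bounds for $\norm{\omega(t_1)}_{\mu,1}$ and $\norm{u(t_1)}_{H^1}$.
\end{lemma}

\begin{lemma}[Sobolev norm]\label{LZ}
Assume~\eqref{hyp} and let $R\ge M$. If $\norm{\omega(t)}_{\mu_1}\le R$ on $[0,t_0]$, where $t_0\le c/(1+R)$, then $\norm{\omega(t)}_Z\les R$ on $[0,t_0]$.
\end{lemma}

\begin{lemma}[Cauchy estimates and embeddings]\label{LA}
For $\mu<\mu'\le\mu_0$,
\begin{equation}\label{Cau}
\norm{\p_xf}_{\cY_\mu}+\norm{y\p_yf}_{\cY_\mu}\les\frac{\norm f_{\cY_{\mu'}}}{\mu'-\mu},
\end{equation}
and the same holds with $\cX$ in place of $\cY$. Moreover,
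\begin{equation}\label{emb}
\norm f_{\mu,2}\les\sum_{|\alpha|\le2}\norm{D^\alpha f}_{\cY_\mu}+\norm f_Z,\qquad
\norm f_{H^3(1/8<y<1/2)}\les\norm f_{\mu_1}.
\end{equation}
Finally, \eqref{hyp} implies
\begin{equation}\label{data}
\norm{\omega_0}_{\mu_0,1}+\sqrt\nu\,[\omega_0]_{\mu_0}+\norm{\omega_0}_Z+\norm{u_0}_{L^2}\les M .
\end{equation}
\end{lemma}

\subsection{Closing the estimates}

\begin{proof}[Proof of Theorem~\ref{T1}]
For $\gamma\ge1$ to be chosen, let
\[
T=\ell/\gamma,\qquad m(t)=\mu_0-\ell-\gamma t,\qquad a(t)=\sup_{\mu<m(t)}\norm{\omega(t)}_{\mu,1}.
\]
Note that $m(t)>\mu_1$ on $[0,T]$.

\emph{Step 1: improving a bound.} We claim that there is $C_0\ge1$ with the following property. If $R\ge M$, $\gamma\ge C_0(1+R)$, $t_0\le T$, and $a\le R$ on $[0,t_0]$, then
\begin{equation}\label{impr}
a(t)\le C_0\big(M+R^2/\gamma\big)\qquad\text{on }[0,t_0].
\end{equation}
By Lemma~\ref{LZ}, $\norm{\omega(t)}_Z\les R$ on $[0,t_0]$. Fix $\eta>0$, write $d(t,\mu)=m(t)-\eta-\mu$, and let
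\[
B=\sup\big\{d(t,\mu)^{1/2}\norm{\omega(t)}_{\mu,2}:\ t\le t_0,\ d(t,\mu)>0\big\}.
\]
Since $\eta>0$, this number is finite by~\eqref{Cau} and~\eqref{emb}. By~\eqref{N2},
\begin{equation}\label{NB}
\norm{N(s)}_{\mu,1}\les RB\,d(s,\mu)^{-1/2}.
\end{equation}

Now use~\eqref{emb}, and apply~\eqref{Cau} and~\eqref{S1} to each term of~\eqref{Duh}. For the datum take $\mu'=\mu_0$. Under the integral take $\mu'=\mu+d(s,\mu)/2$, so that $d(s,\mu')=d(s,\mu)/2$. We get
\[
\norm{\omega(t)}_{\mu,2}\les R+M+RB\int_0^t\frac{ds}{d(s,\mu)^{3/2}}\les R+\frac{RB}{\gamma\,d(t,\mu)^{1/2}} .
\]
Hence $B\les R+RB/\gamma$, and so $B\les R$ if $C_0$ is large. Returning to~\eqref{Duh} with~\eqref{S1} and~\eqref{NB}, we find
\[
\norm{\omega(t)}_{\mu,1}\les M+R^2\int_0^t\frac{ds}{d(s,\mu)^{1/2}}\les M+\frac{R^2}\gamma .
\]
The constants do not depend on $\eta$, so~\eqref{impr} follows.

\emph{Step 2: continuation.} By~\eqref{data}, we may assume that $a(0)\le C_0M$. Set $R=2C_0C_1M$, and take $\gamma=C(1+M)^2$ so large that $\gamma\ge C_0(1+R)$ and $R^2/\gamma\le M$.

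Suppose that $a\le2C_0M$ on $[0,t_1]$. Since $m$ decreases, Lemma~\ref{LC} gives $a\le R$ up to the time $\min\{t_1+\sigma,T\}$. Step~1 then restores the bound $a\le2C_0M$ up to that time. The step $\sigma$ depends on $\nu$, but it can be chosen independently of $t_1$, because $u\in C([0,T];H^1)$. After finitely many steps, and by Lemma~\ref{LZ},
\begin{equation}\label{L1bd}
\norm{\omega(t)}_{\mu_1,1}+\norm{\omega(t)}_Z\les M\qquad\text{on }[0,T].
\end{equation}

\emph{Step 3: pointwise bounds.} The no-slip condition gives $K\omega_{0,\xi}(0)=0$. By~\eqref{Duh}, Lemma~\ref{LS}, \eqref{N1}, and~\eqref{data},
\[
\sqrt\nu\,[\omega(t)]_{\mu_1}\les M+\int_0^t\frac{M^2}{\sqrt{t-s}}\,ds\les M+M^2\sqrt T\les M.
\]
Together with~\eqref{N0}, this yields
\begin{equation}\label{Linf}
[u(t)]_{\mu_1}+[\phi\omega(t)]_{\mu_1}+\sqrt\nu\,[\omega(t)]_{\mu_1}\les M .
\end{equation}
Since $w(y)\les\sqrt\nu+|\phi(\hat y)|$, we conclude that $\norm{\omega(t)}_{\cX_{\mu_1}}+\norm{\omega(t)}_{\cY_{\mu_1}}\les M$. Apply~\eqref{Cau} a total of $i+j$ times, lowering the parameter from $\mu_1$ to $\mu_1-\ell/2>\mu_*/\kappa$. Then~\eqref{dom} gives~\eqref{concl}.
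\end{proof}

\subsection{Inviscid limit}

\begin{proof}[Proof of Theorem~\ref{T2}]
If a fixed datum satisfies~\eqref{hyp} for one viscosity, it does so for all smaller ones, and $\omega_0\in L^1\cap L^\infty$ by~\eqref{data}. So it suffices to prove the first assertion. Constants may now depend on $M$ and $\bar u_0$.

By Yudovich's theory~\cite{Y}, $\bar u$ is bounded in $L^2\cap L^\infty$, and $\norm{\nabla\bar u}_{L^p}\le Cp$ for $2\le p<\infty$. Let $W=u^\nu-\bar u$. Since $\Delta u^\nu=(-\p_y\omega,\p_x\omega)$, an integration by parts gives
\[
\frac12\frac d{dt}\norm W_{L^2}^2=-\int_\HH(W\cdot\nabla\bar u)\cdot W-\nu\int_\HH\omega(\omega-\bar\omega)-\nu\int_{\{y=0\}}\omega\,\bar u_1\,dx .
\]
By~\eqref{Linf}, $\norm W_{L^\infty}\le C$ and $\norm\omega_{L^\infty}\le C\nu^{-1/2}$. Hence the three terms on the right are at most
\[
Cp\norm W_{L^2}^{2-2/p},\qquad \tfrac\nu4\norm{\bar\omega}_{L^2}^2,\qquad C\sqrt\nu,
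\]
respectively. Thus $F=\norm W_{L^2}^2+\sqrt\nu$ satisfies $F'\le CF+CpF^{1-1/p}$ for all $p\ge2$.

Choose $A\ge1$, independent of $\nu$, with $A\ge e^2F$, and take $p=\log(A/F)$. Then $F'\le CF\log(A/F)$. Therefore $F(t)\le A\,(F(0)/A)^{\exp(-CT)}$ on $[0,T]$, and $F(0)\to0$.
\end{proof}

\section{Estimates for the Stokes flow}\label{s4}

Fix $\mu$, $\xi$, and a coefficient $f$ with $f^\sharp\in L^1$, and write $\rho=\rho_\mu$. The function $Kf$ is holomorphic in $U_\mu$, since $e^{-ky}Kf$ is a primitive of $-e^{-ky}f$. Integrating along $\Gamma_\theta$ and using $|\rho(y)-\rho(z)|\le\ee|y-z|$, we obtain
\[
(Kf)^\sharp(y)\le\sqrt2\int_y^\infty e^{-(1-\ee)k(z-y)}f^\sharp(z)\,dz,
\]
and likewise at $y=0$. Consequently,
\begin{equation}\label{K}
\norm{(Kf)^\sharp}_{L^\infty}+e^{\rho(0)k}|Kf(0)|\les\norm{f^\sharp}_{L^1},\qquad
k\norm{(Kf)^\sharp}_{L^p}\les\norm{f^\sharp}_{L^p}\quad(p=1,\infty).
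\end{equation}

\begin{proof}[Proof of Lemma~\ref{LS}]
Let $\hat y,\hat z$ lie on the same contour $\Gamma_\theta$, and let $\zeta=\hat y\pm\hat z$ and $r=|y\pm z|$. Then $|\Im\zeta|\le\kappa r$ and $\rho(y)-\rho(z)\le\ee r$. Hence
\[
e^{(\rho(y)-\rho(z))k}|E(\zeta)|\le\frac1{\sqrt{4\pi\tau}}\exp\Big(-\frac{(1-\kappa^2)r^2}{4\tau}+\ee kr-\tau k^2\Big).
\]
By~\eqref{kappa}, the exponent is a negative definite quadratic form in $(r/\sqrt\tau,k\sqrt\tau)$. Since $E'(\zeta)=-\zeta E(\zeta)/2\tau$, it follows that
\begin{equation}\label{gauss}
e^{(\rho(y)-\rho(z))k}\Big(|E|+|\zeta E'|+\sqrt\tau\,|E'|+\sqrt\tau\,k|E|\Big)(\zeta)\les g(r)\le g(y-z),
\end{equation}
where $g(r)=\tau^{-1/2}e^{-cr^2/\tau}$. This also holds for $z=0$.

To evaluate~\eqref{G2} at $\hat y\in\Gamma_\theta$, move both integrals to $\Gamma_\theta$. Then~\eqref{gauss} gives the pointwise inequality
\begin{equation}\label{key}
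(G_\tau f)^\sharp(y)+\sqrt\tau\,(DG_\tau f)^\sharp(y)\les\int_0^\infty g(y-z)\big(f^\sharp+k(Kf)^\sharp\big)(z)\,dz+g(y)\,e^{\rho(0)k}|Kf(0)| .
\end{equation}
We have $\norm g_{L^1}\les1$ and $\norm g_{L^\infty}\le\tau^{-1/2}$. So Young's inequality and~\eqref{K}, summed over $\xi$, give~\eqref{S2}, the last assertion of the lemma, and $\norm{G_\tau f}_\mu\les\norm f_\mu$.

As $\p_x$ commutes with $G_\tau$, it remains to bound $D_2G_\tau f$ without the factor $\tau^{-1/2}$. In the last two terms of~\eqref{G2}, let $D_2$ fall on the kernel and use $|\phi(\hat y)|\les|\hat y+\hat z|$. For the first term, write
\[
D_2\int_0^\infty E(y-z)f\,dz=\int_0^\infty\big(\phi(y)-\phi(z)\big)E'(y-z)f\,dz+\int_0^\infty E(y-z)(D_2f+\phi'f)\,dz ,
\]
and use $|\phi(\hat y)-\phi(\hat z)|\le|\hat y-\hat z|$. There is no boundary term, because $\phi f\in W^{1,1}$ and $f\in L^1$ force $(\phi f)(0)=0$. Every kernel is now bounded by $|E|+|\zeta E'|$. Thus $(D_2G_\tau f)^\sharp$ is bounded by the right side of~\eqref{key} with $(D_2f)^\sharp$ added to $f^\sharp$. This proves~\eqref{S1}.
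\end{proof}

\section{Estimates for the nonlinearity}\label{s5}

\begin{proof}[Proof of Lemma~\ref{LN}]
Write $u\cdot\nabla=b\cdot D$ with $b=(u_1,u_2/\phi)$. Since $\rho_\mu$ is nonincreasing, integration along $\Gamma_\theta$ gives
\[
(Jv)^\sharp(y)\le\sqrt2\min\{y,1/k\}\norm{v^\sharp}_{L^\infty}.
\]
Also $|\phi(\hat y)|\ge c\min\{y,1\}$. Hence~\eqref{BS} and~\eqref{K} imply
\[
[u]_\mu\les\norm\omega_\mu,\qquad [b]_\mu+[\p_xu]_\mu\les\norm\omega_{\mu,1},\qquad[\p_xb]_\mu\les\norm\omega_{\mu,2}.
\]
Next, $\phi\omega_\xi=K(k\phi\omega_\xi-\phi'\omega_\xi-D_2\omega_\xi)$, so~\eqref{K} gives $[\phi\omega]_\mu\les\norm\omega_{\mu,1}$. This proves~\eqref{N0}. The identities
\[
D_2b_1=\phi\,\p_xu_2-\phi\omega,\qquad D_2b_2=-\p_xu_1-\phi'b_2
\]
then show that $[D_2b]_\mu\les\norm\omega_{\mu,1}$. The bounds~\eqref{N1} and~\eqref{N2} follow from~\eqref{prod} and the Leibniz rule.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LC}]
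Let $\omega^n$ be the vorticities of the Picard iterates on $[t_1,t_1+\sigma]$, with $\sigma\le1$, and let $A_n=\sup_t\norm{\omega^n(t)}_{\mu,1}$. By~\eqref{Duh}, \eqref{S1}, \eqref{S2}, and~\eqref{N1},
\[
A_{n+1}\le C\norm{\omega(t_1)}_{\mu,1}+C\sqrt{\sigma/\nu}\,A_n^2 .
\]
If $\sqrt{\sigma/\nu}\,\norm{\omega(t_1)}_{\mu,1}\le c$, then $A_n\le2C\norm{\omega(t_1)}_{\mu,1}$ for all $n$. The same estimate for differences shows that $\omega^n(t)$ is a Cauchy sequence in the norm $\norm\cdot_{\mu,1}$. For small $\sigma$, its limit is $\omega(t)$, by Section~\ref{ss:vort}.
\end{proof}

\section{The Sobolev norm estimate}\label{s6}

\begin{proof}[Proof of Lemma~\ref{LZ}]
Let $\chi(y)\ge0$ be smooth, with $\chi=0$ for $y\le1/4$ and $\chi=y$ for $y\ge1/2$. The function $q=\chi\omega$ solves
\[
\p_tq+u\cdot\nabla q-\nu\Delta q=(u_2\chi'+\nu\chi'')\omega-2\nu\,\p_y(\chi'\omega).
\]
We perform the $H^3$ energy estimate. In the last term we integrate by parts and absorb $\nu\norm{\nabla q}_{H^3}^2$ into the dissipation. Since all derivatives of $\chi$ of positive order are bounded,
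\[
\frac d{dt}\norm q_{H^3}^2\les\big(1+\norm u_{H^4(y>1/4)}\big)\big(\norm q_{H^3}^2+\norm\omega_{H^3(y>1/4)}^2\big).
\]
Set $Q^2=\norm q_{H^3}^2+R^2$. By~\eqref{emb}, $\norm\omega_{H^3(y>1/8)}\les Q$. Interior regularity for $\Delta u=(-\p_y\omega,\p_x\omega)$, the energy inequality, and~\eqref{data} give
\[
\norm u_{H^4(y>1/4)}\les\norm u_{L^2}+\norm\omega_{H^3(y>1/8)}\les Q.
\]
Thus $(Q^2)'\les(1+Q)Q^2$, and $Q(0)\les R$ by~\eqref{emb} and~\eqref{data}. It follows that $Q\les R$ on $[0,t_0]$ if $c$ is small. Finally, $\norm\omega_Z\les Q$.

To justify the computation, note that $\omega_0\in H^3(y>\delta)$ for every $\delta>0$. At fixed $\nu$, interior parabolic regularity then gives $\omega\in C_tH^3\cap L^2_tH^4$ on each such region. So the estimate is legitimate for the bounded weights $\chi/(1+\chi/n)$. Its constants are uniform in $n\ge1$, and we let $n\to\infty$.
\end{proof}

\appendix

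\section{Proof of the Cauchy estimates and embeddings}\label{sA}

\begin{proof}[Proof of Lemma~\ref{LA}]
Let $\delta=\mu'-\mu$, $0<y<1+\mu$, and $r=\kappa\delta y/8$. Since $\rho_{\mu'}(y)-\rho_\mu(y)=\ee\delta$, each coefficient satisfies $kf^{\sharp,\mu}(y)\les\delta^{-1}f^{\sharp,\mu'}(y)$.

Next, $h_{\mu'}(y)\ge h_\mu(y)+4r$, and $h_{\mu'}$ is $1$-Lipschitz. Hence the closed disc of radius $r$ about $y+\ii\theta h_\mu(y)$ lies in $U_{\mu'}$. On this disc $\rho_{\mu'}(\Re\,\cdot\,)\ge\rho_\mu(y)$, because $r\le\delta$. Cauchy's formula gives
\[
(y\p_yf)^{\sharp,\mu}(y)\les\frac1\delta\int_0^{2\pi}f^{\sharp,\mu'}(\lambda_\vartheta y)\,d\vartheta,\qquad\lambda_\vartheta=1+\frac{\kappa\delta}8\cos\vartheta .
\]
Integrating in $y$ proves~\eqref{Cau}. The version for $\cX$ follows from $w(y)\le2w(\lambda_\vartheta y)$.

The Cauchy-Schwarz inequality in $y$ and $\xi$, and the one-dimensional Sobolev inequality, give
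\begin{equation}\label{far}
\sum_{|\alpha|\le2}\sum_\xi\norm{(D^\alpha f)_\xi}_{L^1(1,\infty)}+\sum_\xi\norm{f_\xi}_{L^\infty(1,\infty)}\les\norm f_Z .
\end{equation}
This implies the first bound in~\eqref{emb}. For the second, take $1/8<y<1/2$ and apply the mean value property on a disc of fixed radius in $U_{\mu_1}\cap\{\Re y<3/4\}$. It gives $|\p_y^jf_\xi(y)|\les e^{-\ee k/4}\norm{f_\xi^\sharp}_{L^1}$ for $j\le3$.

It remains to prove~\eqref{data}. The last sum in~\eqref{hyp} controls $\norm{\omega_0}_Z$. For $0<y<1$ and $|\sigma|<\mu_0y$,
\[
|f_\xi(y+\ii\sigma)|\le|f_\xi(y)|+\int_{-\mu_0}^{\mu_0}y\,|f_\xi'(y+\ii\theta y)|\,d\theta ,
\]
and the point $y+\ii\theta y$ lies on $\p\Omega_{|\theta|}$. For $1\le y\le1+\mu_0$ we have $w=1$. Therefore
\[
\norm f_{\cY_{\mu_0}}\les\norm f_{Y_{\mu_0}}+\norm{y\p_yf}_{Y_{\mu_0}}+\norm f_{X_{\mu_0}}.
\]
Taking $f=\omega_0$, $\p_x\omega_0$, and $y\p_y\omega_0$, and using~\eqref{far}, we get $\norm{\omega_0}_{\mu_0,1}\les M$. The bound for $\sqrt\nu\,[\omega_0]_{\mu_0}$ follows from $\sqrt\nu\le w$ and~\eqref{far}. Lastly, $kJ$ is bounded on $L^2$, and $\norm{Kf}_{L^2}\le2\norm{yf}_{L^2}$ by Hardy's inequality. So~\eqref{BS} gives $\norm{u_0}_{L^2}\les\norm{y\omega_0}_{L^2}\les M$.
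\end{proof}

\section{The range of the analyticity parameter}\label{sB}

\begin{proof}[Proof of Proposition~\ref{P}]
Constants may now depend on $\nu$ and $\mu$. Set $\lambda=\ee\mu/4$ and $\beta=(\mu_0^2-\mu^2)/4$. The assumption on $\mu$ says that $\beta<\lambda^2$. For a large integer $k$, let
\[
\tau=\lambda/k,\qquad t=\tau/\nu,\qquad\delta=e^{-2\lambda^2/\tau},\qquad z_0=1+\mu_0 .
\]
Take $\psi\in C_c^\infty(0,1)$ with $\psi\ge0$ and $\int\psi=1$, and define
\[
v_0(y)=\delta\tau^{-2}\psi\big((y-z_0)/\tau^2\big),\qquad\omega_0=2\cos(kx)\,(k-\p_y)v_0 .
\]
The velocity $u_0$ is given by~\eqref{BS} with $v=v_0$ for $\xi=\pm k$. It vanishes for $y\le z_0$, and so does $\omega_0$. Hence $\norm{u_0}_{H^1}$, $\norm{\omega_0}_{\mu_0,1}$, and the left side of~\eqref{hyp} are all $O(\tau^{-C}\delta)$. In particular, \eqref{hyp} holds with $M=1$ for large $k$.

Lemmas~\ref{LS}--\ref{LC} hold for any pair of positive parameters that obeys~\eqref{kappa}. We apply them with a slope $\kappa'\in(\mu/\mu_0,1)$ and a correspondingly small $\epsilon'$ in place of $\kappa$ and $\ee$. The bound on $\norm{\omega_0}_{\mu_0,1}$ is unaffected. For large $k$, these lemmas and~\eqref{Duh} give $\norm{\omega(t)-G_\tau\omega_0}_{\mu_0}\le C\tau^{-C}\delta^2$. The corner $y_*=1+\ii\mu$ of $\Omega_\mu$ is an interior point of the corresponding domain $U_{\mu_0}$, so
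\begin{equation}\label{err}
|\omega_k(t,y_*)-G_\tau\omega_{0,k}(y_*)|\le C\tau^{-C}e^{-4\lambda^2/\tau}.
\end{equation}

By~\eqref{G1},
\[
G_\tau\omega_{0,k}(y_*)=\int\Big(\frac{2\lambda+y_*-z}{2\tau}E(y_*-z)-\frac{2\lambda+y_*+z}{2\tau}E(y_*+z)\Big)v_0(z)\,dz .
\]
On the support of $v_0$ we have $z=z_0+O(\tau^2)$. The first term therefore contributes
\[
(1+O(\tau))\,\delta\,\frac{2\lambda-\mu_0+\ii\mu}{2\tau}\,E(y_*-z_0),\qquad\text{where}\quad|E(y_*-z_0)|=\frac{e^{-(\beta+\lambda^2)/\tau}}{\sqrt{4\pi\tau}} .
\]
The second term is exponentially smaller, since $\Re\big((y_*+z)^2\big)>3>4\beta$. So is the error~\eqref{err}, since $\beta<\lambda^2$. Thus $|\omega_k(t,y_*)|\ge e^{-(3\lambda^2+\beta)/\tau}$ for large $k$. The weight of the $X_\mu$ norm at $y_*$ equals $e^{\ee\mu k}=e^{4\lambda^2/\tau}$. We conclude that
\[
\norm{\omega(t)}_{X_\mu}\ge e^{(\lambda^2-\beta)/\tau}\to\infty\qquad\text{as }k\to\infty,
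\]
while $t\to0$.
\end{proof}

\end{document}
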